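\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\mean}{{\mathfrak m}}
\DeclareMathOperator{\Cay}{Cay}

\title{Three-colorable abelian Cayley graphs are colored by characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a symmetric subset of an abelian group $G$. We prove that the Cayley graph $\Cay(G,S)$ is $3$-colorable if and only if some homomorphism $G\to\R/\Z$ sends $S$ into $[1/3,2/3]$. More generally, characters determine the circular chromatic number whenever it is less than $4$, and the constant $4$ is best possible. The theorem extends to connected normal Cayley graphs on amenable groups.

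This answers Katznelson's question on Bohr sets affirmatively for three colors: if $G=A_1\cup A_2\cup A_3$, then $\bigcup_i(A_i-A_i)$ contains a Bohr set of rank $1$ and radius $1/3$. It also gives a polynomial-time test for $3$-colorability of finite abelian Cayley graphs. Finally, we show that the Cayley graph on $\Z/p\Z$ with $k$ random generators is $3$-colorable with probability $1-\exp(-p/(2\cdot 3^k))+o(1)$.
\end{abstract}

\maketitle

\section{Introduction}

For a group $G$ and a subset $S=S^{-1}$, the \emph{Cayley graph} $\Cay(G,S)$ joins each $x\in G$ to the elements $xs$ with $s\in S$. We allow $G$ and $S$ to be infinite. If $S$ contains the identity, the graph has loops and admits no proper coloring.

Three-colorability is a surprisingly restrictive property for Cayley graphs on abelian groups. Payan \cite{Pay} discovered that no Cayley graph on $(\Z/2\Z)^m$ has chromatic number $3$, and Krebs and Sankar found all the abelian groups that share this behavior.

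\begin{theorem}[Krebs and Sankar \cite{KS}]\label{thm:KS}
An abelian group has a Cayley graph of chromatic number $3$ if and only if its exponent is not $1$, $2$, or $4$.
\end{theorem}

Behind this theorem lies a more basic problem: \emph{which} abelian Cayley graphs are $3$-colorable? Answers have been obtained one family at a time. They include circulant graphs with two generators \cite{Heu}, integer distance graphs with three distances \cite{Zhu}, and graphs with few generators or relations \cite{CK1,CK2,KL}; see also the survey \cite{Liu}. The obstruction used in \cite{KS}, torsion in a discrete fundamental group, does not solve the problem. Krebs and Sankar point out that this group cannot detect which of the graphs $\Cay(\Z/n\Z,\{\pm1,\pm2\})$ are $3$-colorable, and they ask for a finer invariant.

We solve the problem for all $G$ and $S$. Write $\T=\R/\Z$, and let $\|t\|$ be the distance from $t\in\T$ to $0$. A \emph{character} of $G$ is a homomorphism $G\to\T$.

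\begin{theorem}\label{thm:three}
Let $G$ be an abelian group and $S$ a symmetric subset of $G$. Then $\Cay(G,S)$ is $3$-colorable if and only if $G$ has a character $\alpha$ such that $\|\alpha(s)\|\geq 1/3$ for all $s\in S$.
\end{theorem}

Characters are a standard source of colorings (see, e.g., \cite{Alon,Cze,Kat,Liu,Tung}), and the ``if'' direction is well known. The new assertion is that this method finds a $3$-coloring whenever one exists.

The theorem is a case of a statement about circular colorings. For $0<\delta\leq 1/2$, a \emph{$\delta$-separated coloring} of a graph $X$ is a map $c:V(X)\to\T$ with $\|c(x)-c(y)\|\geq\delta$ for every edge $xy$. The \emph{circular chromatic number} $\chi_c(X)$ of a graph with at least one edge is the infimum of $1/\delta$ over all such colorings \cite{Vin}. For nonempty $S$, put
\[
\kappa(G,S)=\sup_{\alpha}\,\inf_{s\in S}\|\alpha(s)\|,
\]
where $\alpha$ ranges over the characters of $G$. When $G=\Z$, this is the quantity in the lonely runner problem.

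\begin{theorem}\label{thm:circular}
Let $G$ be an abelian group, $S$ a symmetric subset of $G$, and $1/4<\delta\leq 1/2$. Then $\Cay(G,S)$ has a $\delta$-separated coloring if and only if $G$ has a character $\alpha$ with $\|\alpha(s)\|\geq\delta$ for all $s\in S$. In particular, if $S\neq\emptyset$ and $\chi_c(\Cay(G,S))<4$, then
\[
\chi_c(\Cay(G,S))=1/\kappa(G,S).
\]
\end{theorem}

Both conclusions fail at the endpoint, even for $G=\Z$; see Proposition~\ref{prop:sharp}. Theorem~\ref{thm:circular} contains Theorem~\ref{thm:KS}, as well as its recent refinement by Enami and Matsushita \cite{EM2}, who bound the circular chromatic number of a non-bipartite Cayley graph in terms of the exponent. Indeed, it determines every value in $(2,4)$ that occurs for a given group (Corollary~\ref{cor:spectrum}).

Our first application concerns recurrence. A \emph{Bohr set} of \emph{rank} $d$ and \emph{radius} $\rho>0$ in $G$ is a set of the form $\{g:\|\alpha_i(g)\|<\rho\text{ for }1\leq i\leq d\}$, where the $\alpha_i$ are characters. A well-known question of Katznelson \cite{Kat} asks whether $S\subset\Z$ must be disjoint from a Bohr set whenever $\Cay(\Z,S)$ has finite chromatic number. Equivalently, if $\Z=A_1\cup\dots\cup A_r$, must $\bigcup_i(A_i-A_i)$ contain a Bohr set? We refer to \cite{GKR} for the history of the question. Positive answers are known for $r=2$ and for colorings arising from certain classes of dynamical systems \cite{GKR,HKM}. In $(\Z/2\Z)^m$, the case $r=3$ follows from Payan's theorem, as noted in \cite{JK}. We settle the case $r=3$ in $\Z$ and in every other abelian group, with the best possible rank and radius.

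\begin{theorem}\label{thm:bohr}
Let $G$ be an abelian group. If $G=A_1\cup A_2\cup A_3$, then $G$ has a character $\alpha$ such that
\[
\{g\in G:\|\alpha(g)\|<1/3\}\subset (A_1-A_1)\cup(A_2-A_2)\cup(A_3-A_3).
\]
In particular, if three translates of a set $A$ cover $G$, then $A-A$ contains a Bohr set.
\end{theorem}

Our second application is algorithmic. Computing the chromatic number of a circulant graph is NP-hard \cite{CGV}. By Theorem~\ref{thm:three}, however, one can decide $3$-colorability of a Cayley graph on a finite abelian group $G$ in time polynomial in $|G|$, by testing the $|G|$ characters. Corollary~\ref{cor:matrix} gives a criterion for finitely generated groups.

Our third application concerns random Cayley graphs. Alon \cite{Alon} proved that, for a large prime $p$, the Cayley graph on $\Z/p\Z$ with $k\leq 0.99\log_3p$ random generators is $3$-colorable with high probability. In the other direction, eigenvalue bounds rule out $3$-colorability when $k$ exceeds a large multiple of $\log p$. Tung \cite{Tung} recently showed that the transition has logarithmic order in all finite abelian groups. For $\Z/p\Z$ we locate it at $\log_3p+O(1)$ and find the limiting law.

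\begin{theorem}\label{thm:random}
Let $p$ be prime, and let $s_1,\dots,s_k$ be independent uniformly random elements of $\Z/p\Z$. As $p\to\infty$, uniformly in $k\geq1$,
\[
\Pr\big[\Cay(\Z/p\Z,\{\pm s_1,\dots,\pm s_k\})\text{ is $3$-colorable}\big]
=1-\exp\Big(-\frac{p}{2\cdot 3^k}\Big)+o(1).
\]
\end{theorem}

The proof of Theorem~\ref{thm:circular} is short. Like \cite{KS}, it starts from the fact that a coloring cannot wind around a $4$-cycle. This fact is familiar from quadrangulations of surfaces \cite{You,DGMVZ,EM1} and from height functions of $3$-colorings of the square lattice \cite{Sch}. In an abelian Cayley graph, it forces all translates of a closed walk to have the same winding number. We then average the real-valued increments of the coloring over the group. An average of integers need not be an integer, but here the winding numbers being averaged are all equal. Their integrality survives, and it says precisely that the averaged increments define a character. Means of cocycles play a related role in \cite{GKR}, where they supply the frequencies that govern recurrence in skew products.

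Section~\ref{sec:characters} treats the easy direction and shows that the constant $4$ is sharp. Section~\ref{sec:winding} sets up the winding number. In Section~\ref{sec:main} we prove a theorem on amenable groups, from which we deduce Theorems~\ref{thm:three}, \ref{thm:circular}, and~\ref{thm:bohr}. Theorem~\ref{thm:random} is proved in Section~\ref{sec:random}, and Section~\ref{sec:further} contains extensions and questions.

\section{Colorings that come from characters}\label{sec:characters}

We begin with two standard observations.

\begin{lemma}\label{lem:easy}
\begin{enumerate}
\item A graph is $3$-colorable if and only if it has a $\frac13$-separated coloring.
\item If $\alpha$ is a character of a group $G$ with $\|\alpha(s)\|\geq\delta$ for all $s\in S$, then $\alpha$ is a $\delta$-separated coloring of $\Cay(G,S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A proper coloring with the colors $0,\frac13,\frac23\in\T$ is $\frac13$-separated. Conversely, given a $\frac13$-separated coloring, the preimages of $[0,\frac13)$, $[\frac13,\frac23)$, and $[\frac23,1)$ are independent sets. Part (2) holds because $\alpha(xs)-\alpha(x)=\alpha(s)$.
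\end{proof}

With four colors, a Cayley graph can be colored far more efficiently than any single character permits.

\begin{proposition}\label{prop:sharp}
For every $\varepsilon>0$, there is a symmetric set $S\subset\Z$ such that $\Cay(\Z,S)$ has a $\frac14$-separated coloring but $\kappa(\Z,S)<\varepsilon$.
\end{proposition}

\begin{proof}
Fix $j\geq1$, and let $S$ consist of the odd integers and the odd multiples of $2^j$. Coloring $n$ by the parities of $n$ and $\lfloor n/2^j\rfloor$ gives a proper $4$-coloring, and hence a $\frac14$-separated coloring.

Suppose that $\theta\in\T$ satisfies $\inf_{s\in S}\|s\theta\|>0$. The odd multiples of an irrational number are dense in $\T$, so $\theta=a/q$ with $a$ and $q$ coprime. Moreover $q$ is even, since otherwise $q\in S$. Any inverse $n$ of $a$ modulo $q$ is therefore odd, and $\|n\theta\|=1/q$. As $q$ divides no odd multiple of $2^j$, we have $2^{j+1}\mid q$. Thus $\kappa(\Z,S)\leq 2^{-j-1}$.
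\end{proof}

\section{A real-valued winding number}\label{sec:winding}

Throughout this section, $c$ is a $\delta$-separated coloring of a graph $X$, where $\delta>1/4$. We put $\eta=\frac12-\delta$, so that $0\leq\eta<1/4$.

\subsection{The drift of a walk}
Each step along an edge turns the color by about half of the circle. We record the deviation from a half turn.

\begin{definition}
For adjacent vertices $x$ and $y$, let $\omega(x,y)$ be the unique real number in $[-\eta,\eta]$ such that
\[
c(y)-c(x)\equiv\tfrac12+\omega(x,y)\pmod 1.
\]
The \emph{drift} of a walk $W=v_0\cdots v_\ell$ is $\omega(W)=\sum_{i=1}^{\ell}\omega(v_{i-1},v_i)$.
\end{definition}

Since $-\frac12\equiv\frac12\pmod1$, we have $\omega(y,x)=-\omega(x,y)$. Summing the defining congruence along a walk shows that
\begin{equation}\label{eq:integral}
\frac{\ell}{2}+\omega(W)\in\Z\qquad\text{for every closed walk $W$ of length $\ell$.}
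\end{equation}
For a $3$-coloring, the drift of a closed walk is $-\frac12$ times the discrete winding number of \cite{KS}. The next lemma is a form of its homotopy invariance.

\begin{lemma}\label{lem:ladder}
Let $W=v_0\cdots v_\ell$ and $W'=v_0'\cdots v_\ell'$ be closed walks such that $v_i$ is adjacent to $v_i'$ for every $i$. Then $\omega(W)=\omega(W')$.
\end{lemma}

\begin{proof}
By \eqref{eq:integral}, the drift of a closed walk of length $4$ is an integer. Its absolute value is at most $4\eta<1$, so it is zero. Applying this to the walk $v_{i-1}v_iv_i'v_{i-1}'v_{i-1}$ gives
\[
\omega(v_{i-1},v_i)-\omega(v_{i-1}',v_i')=\omega(v_{i-1},v_{i-1}')-\omega(v_i,v_i').
\]
Sum over $1\leq i\leq\ell$. The right side telescopes to zero, because $v_\ell=v_0$ and $v_\ell'=v_0'$.
\end{proof}

\subsection{Translating a closed walk}
A Cayley graph $\Cay(G,S)$ is \emph{normal} if $S$ is closed under conjugation, as it always is when $G$ is abelian. For $g\in G$ and a walk $W=v_0\cdots v_\ell$, let $gW$ be the walk with vertices $gv_0,\dots,gv_\ell$.

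\begin{proposition}\label{prop:translate}
Suppose that $X=\Cay(G,S)$ is normal and connected. Then $\omega(gW)=\omega(W)$ for every closed walk $W$ and every $g\in G$.
\end{proposition}

\begin{proof}
Let $t\in S$. Each vertex $v$ is adjacent to $tv=v(v^{-1}tv)$, so Lemma~\ref{lem:ladder} gives $\omega(tW)=\omega(W)$ for every closed walk $W$. Since $X$ is connected, each $g\in G$ is a product of elements of $S$, and the result follows by induction on the length of the product.
\end{proof}

Note that the coloring $c$ itself need not have any symmetry.

\section{From colorings to characters}\label{sec:main}

Recall that a group $G$ is \emph{amenable} if it has a right-invariant mean. This is a linear functional $\mean$ on the bounded functions $f:G\to\R$ such that $\inf f\leq\mean(f)\leq\sup f$, and such that $x\mapsto f(xg)$ has the same mean as $f$ for every $g\in G$. For a finite group, the ordinary average is such a mean. It is classical that all abelian groups are amenable (see \cite{Pat}).

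\begin{theorem}\label{thm:amenable}
Let $\Cay(G,S)$ be a connected normal Cayley graph on an amenable group $G$, and let $\delta>1/4$. If $\Cay(G,S)$ has a $\delta$-separated coloring, then $G$ has a character $\alpha$ with $\|\alpha(s)\|\geq\delta$ for all $s\in S$.
\end{theorem}

\begin{proof}
Define $\omega$ and $\eta$ from the coloring as in Section~\ref{sec:winding}. For $s\in S$, let $a(s)$ be the mean of the function $x\mapsto\omega(x,xs)$. Then $|a(s)|\leq\eta$.

Suppose that $s_1,\dots,s_\ell\in S$ satisfy $s_1\cdots s_\ell=1$. Let $W$ be the closed walk with vertices $g_i=s_1\cdots s_i$ for $0\leq i\leq\ell$. By Proposition~\ref{prop:translate}, for every $x\in G$ we have
\[
\omega(W)=\omega(xW)=\sum_{i=1}^{\ell}\omega(xg_{i-1},\,xg_{i-1}s_i).
\]
Take the mean in $x$. The left side is constant, and by right invariance the $i$th term on the right has mean $a(s_i)$. Hence $\omega(W)=\sum_ia(s_i)$, and \eqref{eq:integral} yields
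\begin{equation}\label{eq:relation}
\sum_{i=1}^{\ell}\Big(\frac12+a(s_i)\Big)\in\Z\qquad\text{whenever } s_1\cdots s_\ell=1.
\end{equation}

Now write an arbitrary $g\in G$ as a word $t_1\cdots t_n$ in $S$, and set
\[
\alpha(g)=\sum_{i=1}^n\Big(\frac12+a(t_i)\Big)\bmod 1.
\]
This does not depend on the word. Indeed, given two words for $g$, we may append the same word for $g^{-1}$ to both and apply \eqref{eq:relation}. Concatenating words shows that $\alpha$ is a homomorphism. Finally, for $s\in S$ we have $\|\alpha(s)\|=\frac12-|a(s)|\geq\frac12-\eta=\delta$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:circular}]
Suppose that $\Cay(G,S)$ has a $\delta$-separated coloring with $\delta>1/4$. Restrict it to the subgroup $G_0$ generated by $S$. Theorem~\ref{thm:amenable} gives a character of $G_0$ with $\|\alpha(s)\|\geq\delta$ on $S$, and this character extends to $G$ because $\T$ is divisible. The converse is Lemma~\ref{lem:easy}(2).

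Write $\chi_c=\chi_c(\Cay(G,S))$. Lemma~\ref{lem:easy}(2) gives $\kappa(G,S)\leq1/\chi_c$. If $\chi_c<4$, then a $\delta$-separated coloring exists for every $\delta\in(1/4,1/\chi_c)$, so $\kappa(G,S)\geq 1/\chi_c$. This proves Theorem~\ref{thm:circular}. By Lemma~\ref{lem:easy}(1), Theorem~\ref{thm:three} is the case $\delta=1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bohr}]
Let $S$ be the complement of $\bigcup_i(A_i-A_i)$. Then $S$ is symmetric and each $A_i$ is independent in $\Cay(G,S)$, so this graph is $3$-colorable. If $\alpha$ is the character given by Theorem~\ref{thm:three}, then no $g$ with $\|\alpha(g)\|<1/3$ lies in $S$. For the last assertion, observe that all translates of $A$ have the same difference set.
\end{proof}

The partition of $\Z$ into residue classes modulo $3$ shows that the radius cannot be increased, since $\min(\|\theta\|,\|2\theta\|)\leq1/3$ for all $\theta\in\T$.

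We give three further consequences. A subset of $G$ is a \emph{set of Bohr recurrence} if it meets every Bohr set. The first corollary describes these sets without reference to characters.

\begin{corollary}\label{cor:recurrence}
A symmetric subset $S$ of an abelian group $G$ fails to be a set of Bohr recurrence if and only if it is a finite union of symmetric sets $S_i$ with each $\Cay(G,S_i)$ $3$-colorable.
\end{corollary}

\begin{proof}
If $S=S_1\cup\dots\cup S_d$ is such a union, then the $d$ characters given by Theorem~\ref{thm:three} define a Bohr set of radius $1/3$ that misses $S$.

Conversely, suppose that $S$ misses the Bohr set of radius $\rho$ defined by $\alpha_1,\dots,\alpha_d$. If $\|t\|\geq\rho$, then $n=\lceil1/(3\|t\|)\rceil$ satisfies $n\|t\|\in[\frac13,\frac23]$. Hence $S$ is the union of the sets $\{s\in S:\|n\alpha_i(s)\|\geq1/3\}$ with $1\leq i\leq d$ and $1\leq n\leq\lceil1/(3\rho)\rceil$. Each of them has a $3$-colorable Cayley graph by Lemma~\ref{lem:easy}.
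\end{proof}

For the next corollary, recall that the circular clique $K_{m/j}=\Cay(\Z/m\Z,\{j,\dots,m-j\})$ has circular chromatic number $m/j$ whenever $1\leq j\leq m/2$ \cite{Vin,BH}.

\begin{corollary}\label{cor:spectrum}
Let $G$ be an abelian group. If $G$ has finite exponent $e$, then the numbers in $(2,4)$ that occur as $\chi_c(\Cay(G,S))$ are exactly the fractions $e/j$ with $j\in\Z$ and $e/4<j<e/2$. Otherwise, every number in $(2,4)$ occurs.
\end{corollary}

\begin{proof}
Suppose that the exponent $e$ is finite. Then $\kappa(G,S)\in\frac1e\Z$, so Theorem~\ref{thm:circular} excludes all other values. Choose an element $g$ of order $e$ and a character with $\alpha(g)=1/e$. For $S=\{s:\|\alpha(s)\|\geq j/e\}$, the graph $\Cay(G,S)$ has a $\frac je$-separated coloring and contains $K_{e/j}$. Its circular chromatic number is therefore $e/j$.

Now suppose that $G$ does not have finite exponent. Then neither does its compact dual group. By the Baire category theorem, a compact abelian torsion group has finite exponent, so some character $\alpha$ has infinite order and hence dense image. Given $r\in(2,4)$, let $S=\{s:\|\alpha(s)\|\geq1/r\}$. Then $\chi_c(\Cay(G,S))\leq r$. If $2\leq m/j<r$, choosing elements whose images are sufficiently close to the multiples of $1/m$ gives a copy of $K_{m/j}$ in $\Cay(G,S)$. Hence $\chi_c(\Cay(G,S))=r$.
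\end{proof}

An integer $j$ with $e/3\leq j<e/2$ exists exactly when $e\notin\{1,2,4\}$, and this recovers Theorem~\ref{thm:KS}.

Following Cervantes and Krebs \cite{CK1}, one can describe any connected abelian Cayley graph of finite degree by an integer matrix. To an $m\times r$ matrix $M$ corresponds the graph
\[
X_M=\Cay(\Z^m/M\Z^r,\{\pm e_1,\dots,\pm e_m\}),
\]
where $e_1,\dots,e_m$ are the images of the standard basis vectors. The papers \cite{CK1,CK2,KL} treat matrices with $m$ or $r$ small. The following criterion applies to all matrices.

\begin{corollary}\label{cor:matrix}
The graph $X_M$ is $3$-colorable if and only if $M^{\mathsf T}y\in\Z^r$ for some $y\in[\frac13,\frac23]^m$. In that case it has a $3$-coloring that is invariant under a subgroup of finite index. Deciding from $M$ whether $X_M$ is $3$-colorable is NP-complete, and can be done in polynomial time for each fixed $r$.
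\end{corollary}

\begin{proof}
The characters of $\Z^m/M\Z^r$ are the maps $x\mapsto y\cdot x\bmod1$ with $M^{\mathsf T}y\in\Z^r$, so the criterion restates Theorem~\ref{thm:three}. For fixed $z\in\Z^r$, the solutions of $M^{\mathsf T}y=z$ in $[\frac13,\frac23]^m$ form a rational polytope. If it is nonempty, then it has a rational point. The corresponding character has a kernel of finite index, which preserves the coloring from Lemma~\ref{lem:easy}.

The vector $z$ is a certificate of polynomial size that can be checked by linear programming, so the problem is in NP. The criterion is a mixed-integer linear program with $r$ integer variables, and such programs can be solved in polynomial time when $r$ is fixed \cite{Len}. For hardness, orient the $m$ edges of a connected graph $Y$, and let the columns of $M$ be the signed incidence vectors of its fundamental cycles. Then $M^{\mathsf T}y$ is integral exactly when there is a map $c:V(Y)\to\T$ with $y_{uv}\equiv c(v)-c(u)$ on every directed edge $uv$. By Lemma~\ref{lem:easy}(1), $X_M$ is $3$-colorable if and only if $Y$ is.
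\end{proof}

\section{Random Cayley graphs}\label{sec:random}

Theorem~\ref{thm:three} reduces Theorem~\ref{thm:random} to counting characters. The lower bounds in \cite{Alon,Tung} estimate the second moment of such a count. For the limiting law we need all of its moments.

Let $I=[\frac13,\frac23]\subset\T$. For $\xi_1,\dots,\xi_d\in\Z/p\Z$, let $q(\xi_1,\dots,\xi_d)$ be the proportion of $s\in\Z/p\Z$ such that $\xi_is/p\in I$ for every $i$. Call the tuple \emph{$H$-free} if $\sum_ih_i\xi_i\neq0$ for every nonzero $h\in\Z^d$ with $\max_i|h_i|\leq H$. The Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT} implies that a finite sequence in $\T^d$ has discrepancy $O_d(1/H)$ if its exponential sums vanish at all such frequencies $h$. Consequently,
\begin{equation}\label{eq:free}
q(\xi_1,\dots,\xi_d)=3^{-d}+O_d(1/H)\qquad\text{for every $H$-free tuple.}
\end{equation}
We also need to know that one more frequency imposes a real constraint, even if it depends on the others.

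\begin{lemma}\label{lem:gap}
For each $d\geq1$ there exist $\varepsilon_d>0$ and $H_d$ with the following property. If $p>H_d$ is prime, $(\xi_1,\dots,\xi_d)$ is $H_d$-free, and $\xi_{d+1}\notin\{0,\pm\xi_1,\dots,\pm\xi_d\}$, then
\[
q(\xi_1,\dots,\xi_{d+1})\leq(1-\varepsilon_d)3^{-d}.
\]
\end{lemma}

\begin{proof}
Suppose not. Then for each $n$ there are a prime $p_n>n$ and a tuple $\xi^{(n)}$ whose first $d$ entries are $n$-free, whose last entry is as in the statement, and for which $q(\xi^{(n)})>(1-1/n)3^{-d}$. Let $\mu_n$ be the distribution of $s\xi^{(n)}/p_n\in\T^{d+1}$ for uniform $s$. Its Fourier transform is the indicator function of the group
\[
\Lambda_n=\{h\in\Z^{d+1}:h\cdot\xi^{(n)}\equiv0\pmod{p_n}\}.
\]
After passing to a subsequence, these functions converge pointwise to the indicator function of a subgroup $\Lambda$. Then $\mu_n$ converges weakly to the Haar probability measure $\mu$ on the annihilator of $\Lambda$ in $\T^{d+1}$.

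Let $(t_1,\dots,t_{d+1})$ have distribution $\mu$. All entries of $\xi^{(n)}$ are nonzero and $p_n\to\infty$, so $\Lambda$ contains no nonzero multiple of a basis vector. Each $t_i$ is thus uniform on $\T$. It follows that the boundary of $I^{d+1}$ is $\mu$-null, and hence that $\mu(I^{d+1})\geq3^{-d}$. By freeness, no nonzero vector of $\Lambda$ has last coordinate $0$, so $(t_1,\dots,t_d)$ is uniform on $\T^d$. Therefore
\begin{equation}\label{eq:implied}
t_{d+1}\in I\quad\text{almost surely on the event }(t_1,\dots,t_d)\in I^d.
\end{equation}

The last coordinate embeds $\Lambda$ in $\Z$. If $\Lambda=0$, then $t_{d+1}$ is independent of the other coordinates, contrary to \eqref{eq:implied}. So $\Lambda$ is generated by a vector $(h_1,\dots,h_d,b)$ with $b\geq1$. If $b\geq2$, then, given $t_1,\dots,t_d$, the coordinate $t_{d+1}$ is uniform on $b$ equally spaced points. These cannot all lie in $I$, again contrary to \eqref{eq:implied}. Hence $b=1$ and $t_{d+1}=-\sum_ih_it_i$. By \eqref{eq:implied} and continuity, this linear form maps $I^d$ into $I$. Its real lift has a range of length $\frac13\sum_i|h_i|$, so $\sum_i|h_i|\leq1$. But then, for large $n$, the last entry of $\xi^{(n)}$ is zero or agrees up to sign with an earlier entry. This is a contradiction.
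\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $N$ be the number of $\xi\in\{1,\dots,(p-1)/2\}$ such that $\xi s_i/p\in I$ for all $1\leq i\leq k$. Since $I=-I$, Theorem~\ref{thm:three} shows that the graph is $3$-colorable if and only if $N>0$. Put $\lambda=p/(2\cdot3^k)$. It suffices to prove the theorem along sequences of pairs $(p,k)$ with $p\to\infty$ and $\lambda\to\lambda_0\in[0,\infty]$.

First suppose that $0<\lambda_0<\infty$, so that $k=\log_3p+O(1)$. For fixed $j\geq1$,
\begin{equation}\label{eq:moment}
\mathbb E\,[N(N-1)\cdots(N-j+1)]=\sum q(\xi_1,\dots,\xi_j)^k,
\end{equation}
where the sum is over tuples of distinct elements of $\{1,\dots,(p-1)/2\}$. Set $H=k^2$, and take $p$ large enough that $H<p$.

A tuple that is not $H$-free has a maximal $H$-free subtuple of some size $d$ with $1\leq d<j$. Each remaining entry satisfies a relation with this subtuple whose coefficients are at most $H$ in absolute value. The coefficient of that entry is nonzero modulo $p$, so the relation determines the entry. Thus at most $2^jp^d(2H+1)^{j^2}$ tuples arise for each $d$. By Lemma~\ref{lem:gap}, their contribution to \eqref{eq:moment} is at most
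\[
2^j(2H+1)^{j^2}p^d\,3^{-dk}(1-\varepsilon_d)^k=k^{O_j(1)}(2\lambda)^d(1-\varepsilon_d)^k=o(1).
\]
The same count shows that the sum includes $(1+o(1))(p/2)^j$ tuples that are $H$-free. By \eqref{eq:free}, each of them contributes $(1+O_j(1/k))3^{-jk}$. Hence \eqref{eq:moment} tends to $\lambda_0^j$ for every $j$. By the method of moments, $N$ converges in distribution to a Poisson variable of mean $\lambda_0$, and $\Pr[N>0]\to1-e^{-\lambda_0}$.

The other cases follow because $\Pr[N>0]$ is nonincreasing in $k$. Given $u>0$, choose $k'$ with $u\leq p/(2\cdot3^{k'})<3u$. If $\lambda_0=\infty$, then eventually $k\leq k'$, so $\liminf\Pr[N>0]\geq1-e^{-u}$. If $\lambda_0=0$, then eventually $k\geq k'$, so $\limsup\Pr[N>0]\leq1-e^{-3u}$. Let $u\to\infty$ in the first case and $u\to0$ in the second.
\end{proof}

\section{Further remarks}\label{sec:further}

\subsection{Two examples}
The inequalities $\|\theta\|\geq1/3$ and $\|2\theta\|\geq1/3$ hold together only for $\theta=\pm1/3$. Theorem~\ref{thm:three} therefore explains the example in \cite{KS}: the graph $\Cay(\Z/n\Z,\{\pm1,\pm2\})$ is $3$-colorable exactly when $3\mid n$. What the abstract fundamental group forgets is the bound $|\omega|\leq\eta$ on the drift of each step.

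Next, let $D$ be a finite set of positive integers with largest element $d$. If $\Cay(\Z,\pm D)$ is $3$-colorable, then it has a $3$-coloring of period at most $3d$. Indeed, the set of $\theta$ with $\|n\theta\|\geq1/3$ for all $n\in D$ is a nonempty closed proper subset of $\T$. Any boundary point has $\|n\theta\|=1/3$, and hence $3n\theta=0$, for some $n\in D$.

\subsection{Nonabelian groups}
Theorem~\ref{thm:amenable} gives a nonabelian version of Payan's theorem, which applies for instance to the symmetric groups and to all finite perfect groups.

\begin{corollary}
If $G$ is amenable and its abelianization has exponent dividing $4$, then no connected normal Cayley graph on $G$ has chromatic number $3$.
\end{corollary}

\begin{proof}
A $3$-coloring yields a character $\alpha$ with values in $\frac14\Z/\Z$ and with $\|\alpha(s)\|\geq1/3$ on $S$. Then $\alpha(s)=1/2$ on the generating set $S$, so $\alpha$ is a proper $2$-coloring.
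\end{proof}

Amenability cannot be dropped from Theorem~\ref{thm:amenable}. The free product $G=A_5*A_5$ is perfect, so it has no nontrivial character. As a non-elementary hyperbolic group, it has a nonzero homogeneous quasimorphism $f:G\to\R$ \cite{EF}. This means that $f(g^n)=nf(g)$ for all $n\in\Z$ and that $|f(gh)-f(g)-f(h)|$ is bounded. Such a function is invariant under conjugation and vanishes on torsion elements. After rescaling, we may assume that the bound is at most $1/12$ and that $f(g_0)=1/2$ for some $g_0$. The set $S=\{s:\|f(s)-\frac12\|\leq\frac1{12}\}$ is symmetric and closed under conjugation. It generates $G$, since it contains $g_0t$ for every torsion element $t$. Yet $f\bmod1$ is a $\frac13$-separated coloring of $\Cay(G,S)$.

\subsection{More colors}
Our method stops short of four colors, because a $4$-coloring can wind around a $4$-cycle and Lemma~\ref{lem:ladder} then fails. In particular, we do not settle Katznelson's question for $r\geq4$. Nor do we decide whether some Cayley graph on $(\Z/2\Z)^m$ has chromatic number $5$, a problem highlighted in \cite{KS}.

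The graphs in Proposition~\ref{prop:sharp} are unions of two bipartite Cayley graphs, so they can still be colored using two characters. In view of Corollary~\ref{cor:recurrence}, the following would be a uniform version of the next case of Katznelson's question.

\begin{question}
Is there a constant $C$ such that every $4$-colorable Cayley graph on an abelian group is a union of at most $C$ Cayley graphs that are $3$-colorable?
\end{question}

\end{document}
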